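# The cross number conjecture in bounded rank reduces to finitely many primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that the little cross number is additive on $C_{p^\alpha}\oplus H$ when the primes dividing $|H|$ satisfy a spacing ("wideness") condition. We show that in bounded rank no spacing condition is needed beyond a fixed prime. For each $r$ there is $p_0(r)$ such that $\mathsf k(H\oplus P)=\mathsf k(H)+\mathsf k(P)$ whenever $P$ is a $q$-group, $q>p_0(r)$, $q\nmid|H|$, and both groups have rank at most $r$. A companion inequality for $\mathsf K$ proves the Krause–Zahlten conjecture for every group of rank at most $r$ whose order has at most one prime divisor up to $p_0(r)$. For all other groups of rank at most $r$, it proves the conjecture up to an additive constant.

## 1. Introduction

All groups are finite and abelian. The *cross number* of a sequence $S=g_1\cdots g_l$ over $G$ is $\mathsf k(S)=\sum_i 1/\operatorname{ord}(g_i)$. Let $\mathsf k(G)$ be its maximum over zero-sum free sequences, and $\mathsf K(G)$ its maximum over minimal zero-sum sequences. If $G=\bigoplus_i C_{q_i}$ with the $q_i$ prime powers, put
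$$\mathsf k^*(G)=\sum_i\Big(1-\frac1{q_i}\Big),\qquad \mathsf K^*(G)=\mathsf k^*(G)+\frac1{\exp G}.$$
These are lower bounds for $\mathsf k(G)$ and $\mathsf K(G)$. The conjecture of Krause and Zahlten [10] is that $\mathsf K(G)=\mathsf K^*(G)$, which implies $\mathsf k(G)=\mathsf k^*(G)$. It is open even for cyclic groups. See [12, §3] for a recent account.

### Previous results

Write $I(m)=\sum_{d\mid m}1/d$, and let $\omega(m)$ be the number of distinct primes dividing $m$.

* Geroldinger [5] proved the conjecture for $p$-groups. Geroldinger and Schneider [6] proved it for $C_{p^a}\oplus C_{p^b}\oplus C_q^s$, and for certain groups $C_n\oplus C_q^s$ where $\omega(n)\le3$ or the primes of $n$ grow rapidly.
* He [8] proved that $\mathsf k(C_{p^\alpha}\oplus H)=\mathsf k(C_{p^\alpha})+\mathsf k(H)$ if $p\nmid|H|$ and $I(\exp H)\le p/(p-1)$. Iterating gives $\mathsf k=\mathsf k^*$ for groups of "wide" exponent in which only the Sylow subgroup for the largest prime may be noncyclic.
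* Kim [9] proved the analogous additivity for $C_{p^\alpha}\oplus C_{p^\beta}$ when $I(\exp H)<(2p+2)/(2p+1)$. Kim also proved the conjecture for the sum of a $p$-group and a cyclic $q$-group, and for cyclic groups whose order is a product of three distinct primes.
* Bashir and Schmid [2] treated $C_2^2\oplus P$ for $p$-groups $P$. They also showed that the conjecture passes from $H$ to $C_2\oplus H$ if $|H|$ is odd and $I(\exp H)<2$.
* For arbitrary groups of rank at most $r$, Girard [7] proved $\mathsf k(G)\le d_r\,\omega(\exp G)$ for a constant $d_r$. He also obtained asymptotic forms of the conjecture, such as $\mathsf k(C_n^r)=(r+o(1))\omega(n)$ as $\omega(n)\to\infty$.

Each of the exact results requires the primes to be few or widely spaced.

### New results

**Theorem 1.** *For every $r\ge1$ there is a constant $p_0(r)$ with the following property. Let $q>p_0(r)$ be prime, let $P$ be a $q$-group, and let $H$ have order prime to $q$. If $P$ and $H$ have rank at most $r$, then*
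$$\mathsf k(H\oplus P)=\mathsf k(H)+\mathsf k(P),\tag{1}$$
$$\mathsf K(H\oplus P)\le \mathsf k(H)+\mathsf k(P)+\frac{\mathsf K(H)-\mathsf k(H)}{\exp P}.\tag{2}$$

There is no condition on the number, size or spacing of the primes dividing $|H|$.

**Corollary 2.** *Let $G$ have rank at most $r$, and let $G_0$ be the sum of its Sylow subgroups for the primes $p\le p_0(r)$.*

1. *We have $\mathsf k(G)-\mathsf k^*(G)=\mathsf k(G_0)-\mathsf k^*(G_0)$.*
2. *If $\mathsf K(G_0)=\mathsf K^*(G_0)$, then $\mathsf K(G)=\mathsf K^*(G)$. In particular, the conjecture holds for $G$ if at most one prime $p\le p_0(r)$ divides $|G|$.*
3. *In all cases $\mathsf K(G)\le\mathsf K^*(G)+O_r(1)$.*

*Proof.* For the first two parts, adjoin the remaining Sylow subgroups one at a time, using Theorem 1 and [5]. For the third, combine the first with $\mathsf K(G)\le\mathsf k(G)+1$ and Girard's bound $\mathsf k(G_0)\le d_rp_0(r)$. ∎

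A separate short argument gives an explicit statement that also applies to small primes.

**Theorem 3.** *Let $G=C_n\oplus P$, where $P$ is a $q$-group of any rank, possibly trivial, and $q\nmid n$. Suppose that $n=1$, or that $I(\exp(G)/p^\alpha)\le2$ for some prime power $p^\alpha\parallel n$. Then $\mathsf k(G)=\mathsf k^*(G)$.*

This contains He's result on groups of wide exponent, with $p/(p-1)$ replaced by $2$. For example, it covers every cyclic group of odd order with at most seven distinct prime divisors, because $\prod_{5\le p\le19}p/(p-1)<2$.

We do not settle the full conjecture. The constant $p_0(r)$ given by the proof is very large, and we do not compute it. Theorem 1 does not cover the instances of He's additivity theorem in which $p$ is small compared with the rank.

**Method.** In an extremal sequence, the terms of $p$-power order fall short of the maximum possible cross number by some deficiency $\delta_p$. The terms of mixed order must compensate for these deficiencies. We bound the mixed terms in terms of the deficiencies, using a polynomial argument (§4) and a random choice of a small set of primes (§5). It follows that compensation is impossible at large primes (§6). The amalgamation and replacement arguments in §3 build on [7, 8, 9, 10].

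## 2. Preliminaries

Terms of a sequence are distinguished by position, and $\sigma(S)$ is the sum of $S$. We write $G_p$ for the Sylow $p$-subgroup, $g_p$ for the component of $g$ in it, $G_Q=\bigoplus_{p\in Q}G_p$, and $G[m]=\{g:mg=0\}$. The least and greatest primes dividing $d$ are $P^-(d)$ and $P^+(d)$. The notation $u\parallel d$ means that $u>1$ is a prime power exactly dividing $d$.

We use the elementary inequalities
$$\mathsf k(G\oplus G')\ge\mathsf k(G)+\mathsf k(G'),\qquad \mathsf k(G)+\frac1{\exp G}\le\mathsf K(G)\le\mathsf k(G)+1.$$
The *standard sequence* over $\bigoplus C_{q_i}$ consists of $q_i-1$ copies of a generator of each summand. It is zero-sum free, its cross number is $\mathsf k^*(G)$, and its sum has order $\exp G$.

Besides the prime estimates of Chebyshev and Mertens, we quote three results.

* **Geroldinger [5].** $\mathsf K(P)=\mathsf K^*(P)$ and $\mathsf k(P)=\mathsf k^*(P)$ for every $p$-group $P$.
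* **Alon–Dubiner [1].** There is an integer $c=c(r)\ge2$ such that, for every prime $p$, any $cp$ elements of $C_p^r$ include $p$ elements with sum zero.
* **Matroid partition [3].** Let $\mathrm{rk}_1,\dots,\mathrm{rk}_m$ be matroid rank functions on a finite set $T$. If $|T'|\le\sum_i\mathrm{rk}_i(T')$ for all $T'\subseteq T$, then $T$ can be partitioned into sets $T_1,\dots,T_m$ with $T_i$ independent in the $i$th matroid.

The next lemma is the group algebra argument of Olson [11], in the weighted form underlying [5]. We write $[g]$ for the basis elements of a group algebra.

**Lemma 4.** *If $S$ is a sequence over a $p$-group $P$ and $\mathsf k(S)>\mathsf k^*(P)$, then $\prod_{g\in S}(1-[g])=0$ in $\mathbb F_p[P]$.*

*Proof.* Take a basis $e_i$ of $P$ with orders $p^{a_i}$, and put $y_i=[e_i]-1$. Then $\mathbb F_p[P]=\mathbb F_p[y_1,y_2,\dots]/(y_i^{p^{a_i}})$. Give $y_i$ weight $p^{-a_i}$, and let $J_\theta$ be the ideal spanned by the monomials of weight at least $\theta$. Then $J_\theta J_{\theta'}\subseteq J_{\theta+\theta'}$, and $J_\theta=0$ for $\theta>\mathsf k^*(P)$.

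If $g=\sum b_ie_i$ has order $p^j$, then $p^{\max(0,a_i-j)}$ divides $b_i$. Hence $(1+y_i)^{b_i}\equiv1$ modulo $J_{p^{-j}}$ for every $i$. So $1-[g]\in J_{1/\operatorname{ord}(g)}$, and the lemma follows. ∎

## 3. Extremal sequences

In §§3–6, $G$ has rank at most $r$, and at least two primes divide $|G|$. **All implied constants and all $o(1)$ terms are uniform in $G$ and may depend on $r$.**

Fix a minimal zero-sum sequence $U$ with $\mathsf k(U)=\mathsf K(G)$, as short as possible.

**Lemma 5.** *For $d>1$, the sequence $U$ has at most $cP^-(d)$ terms of order $d$.*

*Proof.* Suppose not, and let $p=P^-(d)$. Apply the Alon–Dubiner theorem in $G[d]/G[d/p]$. Some $p$ of these terms have their sum in $G[d/p]$. Replacing them by their sum gives a shorter minimal zero-sum sequence with no smaller cross number. ∎

Every prime $p$ dividing $|G|$ divides the order of some term of $U$. Otherwise $U$ lies in the nontrivial complement $H$ of $G_p$, and $\mathsf k(U)\le\mathsf k(H)+\frac12\le\mathsf k(G)<\mathsf K(G)$.

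Let $U_p$ consist of the terms of $U$ lying in $G_p$. Call the terms lying in no Sylow subgroup *mixed*. Each $U_p$ is a proper subsequence, so it is zero-sum free. Therefore every prime dividing $|G|$ divides the order of some mixed term. Put
$$\delta_p=\mathsf k^*(G_p)-\mathsf k(U_p)\ge0.$$

Call $g\in G$ *cancellable* if, for every $p$, the element $-g_p$ is the sum of a possibly empty subsequence of $U_p$. Since $\mathsf k(G_p)=\mathsf k^*(G_p)$, we have:

> **(C)** Every sequence over $G_p$ with cross number greater than $\delta_p$ has a nonempty subsequence with cancellable sum.

In particular, every element of the subgroup
$$N_p=\{0\}\cup\{h\in G_p:\operatorname{ord}(h)\,\delta_p<1\}$$
is cancellable. A mixed term $g$ is *essential at $p$* if $g_p\notin N_p$. A prime dividing $|G|$ is *active* if some mixed term is essential at it, and *inactive* otherwise. Let $E_Q$ consist of the mixed terms essential at some prime of $Q$.

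**Lemma 6.** *Let $Q$ be a nonempty set of primes dividing $|G|$, and write $G=H\oplus G_Q$.*

*(a) If all primes of $Q$ are active, then $\sum_{p\in Q}\delta_p<\mathsf k(E_Q)$.*

*(b) If all primes of $Q$ are inactive, then exactly one mixed term has a nonzero component in $G_Q$.*

*(c) If $Q=\{q\}$ and $q$ is inactive, then (2) holds with $P=G_q$.*

*Proof.* Let $\pi:G\to H$ be the projection. Obtain $V$ from $U$ by deleting $E_Q$ and all $U_p$ with $p\in Q$. Then
$$\mathsf k(U)=\mathsf k^*(G_Q)-\sum_{p\in Q}\delta_p+\mathsf k(E_Q)+\mathsf k(V).\tag{3}$$
Suppose that a nonempty $T\subseteq V$ has $\pi(\sigma(T))=0$. Then $\sigma(T)\in\bigoplus_{p\in Q}N_p$. So $T$ extends to a zero-sum subsequence of $U$ by adding terms of the $U_p$ with $p\in Q$. By minimality of $U$, we get $T=V$ and $E_Q=\emptyset$.

(a) Here $E_Q\neq\emptyset$, so $\pi(V)$ is zero-sum free and $\mathsf k(V)\le\mathsf k(\pi(V))\le\mathsf k(H)$. Now compare (3) with $\mathsf k(U)>\mathsf k(H)+\mathsf k^*(G_Q)$.

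(b) Here $E_Q=\emptyset$, and $\pi(V)$ is a minimal zero-sum sequence. Let $g_1,\dots,g_s$ be the mixed terms in question, so $s\ge1$. Let $e_i\ge2$ be the order of the $G_Q$-component of $g_i$, and put $w_i=1/\operatorname{ord}(\pi(g_i))$. Number the terms so that $w_1$ is smallest. Then (3) becomes
$$\mathsf k(U)=\mathsf k^*(G_Q)-\sum_{p\in Q}\delta_p+\mathsf k(\pi(V))-\sum_iw_i(1-1/e_i).\tag{4}$$
Let $S$ be the standard sequence over $G_Q$, and let $e=\exp G_Q$. In $\pi(V)$, replace $\pi(g_1)$ by $\pi(g_1)-\sigma(S)$, and append $S$. The result is a minimal zero-sum sequence with cross number
$$\mathsf k^*(G_Q)+\mathsf k(\pi(V))-w_1(1-1/e).$$
Maximality of $\mathsf k(U)$ gives $sw_1/2\le\sum_iw_i(1-1/e_i)<w_1$. Hence $s=1$.

(c) By (b), $U_q$ together with $(g_1)_q$ is a minimal zero-sum sequence over $P$. Since $\mathsf K(P)=\mathsf K^*(P)$, we get $\delta_q\ge1/e_1-1/e\ge w_1(1/e_1-1/e)$. So (4) gives
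$$\mathsf k(U)\le\mathsf k(P)+\Big(1-\frac1e\Big)\big(\mathsf k(\pi(V))-w_1\big)+\frac1e\,\mathsf k(\pi(V)).$$
Finally, $\mathsf k(\pi(V))-w_1\le\mathsf k(H)$ and $\mathsf k(\pi(V))\le\mathsf K(H)$. ∎

The main work is the following statement, proved in §§4–6.

**Proposition 7.** *Every active prime is at most a constant $p_0(r)$.*

*Proof of Theorem 1 from Proposition 7.* If $P$ is trivial there is nothing to prove, and if $H$ is trivial the result is [5]. Otherwise $q$ is inactive for $G=H\oplus P$, and Lemma 6(c) gives (2).

For (1), take a prime $q'>p_0(r)$ not dividing $|H\oplus P|$. Applying (2) twice gives
$$\begin{aligned}\mathsf k(H\oplus P)+\mathsf k(C_{q'})&\le\mathsf K(H\oplus C_{q'}\oplus P)\le\mathsf K(H\oplus C_{q'})+\mathsf k(P)\\&\le\mathsf k(H)+\mathsf k(C_{q'})+1/q'+\mathsf k(P).\end{aligned}$$
Cancel $\mathsf k(C_{q'})$ and let $q'\to\infty$. The reverse inequality in (1) always holds. ∎

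## 4. Bounds for mixed terms

If there are inactive primes, Lemma 6(b) shows that exactly one mixed term has order divisible by any of them. Call this term $g_0$. If all primes are active, let $g_0$ be any mixed term. Let $X$ consist of the other mixed terms. Minimality of $U$ gives:

> **(Z)** No nonempty subsequence of $X$ has cancellable sum.

The orders of the terms of $X$ involve only active primes. *Until the end of §6, all primes considered are active, and the integers $d,e,L,L'$ have only active prime factors.*

Let $a_p\ge0$ be the least integer with $p^{a_p+1}\delta_p\ge1$, and set
$$s_p=p^{a_p},\qquad \beta_p=s_p\delta_p,\qquad t_p=p\beta_p.$$
Then $N_p=G[s_p]$ and $1/p\le\beta_p\le r$. In particular $t_p\ge1$.

The *level* of a nonzero $h\in G_p$ is $\max(p,\operatorname{ord}(h)/s_p)$. The *type* of a term of $X$ is the product of the levels of its nonzero components. Put
$$G(L)=\bigoplus_{p^i\parallel L}G[s_pp^i].$$
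This subgroup contains every term whose type divides $L$. Let $D(L)$ be the greatest length of a sequence over $G(L)$ in which no nonempty subsequence has cancellable sum.

**Lemma 8.**

*(a) We have $D(p^i)\le p^i\beta_p$. Also, a sequence of nonzero elements of $G_p$ whose reciprocal levels add up to more than $\beta_p$ has a nonempty subsequence with cancellable sum.*

*(b) If $L$ and $L'$ are coprime, then $D(LL')<(L')^r(D(L)+1)$.*

*(c) Let $T_1,\dots,T_j$ be disjoint nonempty subsequences of $X$, and let $Q_1,\dots,Q_j$ be disjoint sets of primes not dividing $L$. Suppose that $\sigma(T_i)=h_i+h_i'$, where $h_i\in G(L)$ and $h_i'\in G_{Q_i}$ is cancellable. Then $j\le D(L)$.*

*Proof.* (a) The first assertion follows from (C). For the second, either some term lies in $N_p$, or the cross number exceeds $\beta_p/s_p=\delta_p$ and (C) applies.

(b) The group $G(L')/\bigoplus_{p\mid L'}N_p$ has order at most $(L')^r$. So any $(L')^r(D(L)+1)$ terms contain $D(L)+1$ disjoint nonempty blocks whose sums vanish in this quotient. Some nonempty union of these blocks has cancellable $G(L)$-component. Its sum is then cancellable.

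(c) Otherwise some nonempty union of the $T_i$ contradicts (Z). ∎

The key point of the next lemma is that the bound is linear in the largest $t_p$, rather than a product over the primes.

**Lemma 9.** *Let $L$ be a product of $\nu\ge1$ distinct primes, each satisfying $p>5r\nu t_p$. Then $D(L)\le5r^2\nu^2\max_{p\mid L}t_p$.*

*Proof.* **A polynomial for each prime.** For $p\mid L$, define $F:G_p\to\mathbb F_p$ by
$$\prod_{g\in U_p}(1-[g])=\sum_hF(h)[-h].$$
Then $F(0)=1$, and $h$ is cancellable whenever $F(h)\ne0$. Write $\partial_gF(h)=F(h+g)-F(h)$. By Lemma 4,
$$\partial_{g_1}\cdots\partial_{g_m}F=0\quad\text{whenever}\quad\sum_i1/\operatorname{ord}(g_i)>\delta_p.$$
So $F$ is invariant under $N_p$. It induces a function $f_p$ on the vector space $V_p=G[ps_p]/N_p$, and any product of more than $t_p$ difference operators annihilates $f_p$.

Hence the reduced polynomial representing $f_p$ has degree at most $t_p$. Indeed, if $\gamma x^\alpha$ is a monomial of top degree, the corresponding iterated coordinate difference of $f_p$ is the nonzero constant $\gamma\,\alpha!$.

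**Disjoint bases.** Put $M_p=\lceil4r\nu t_p\rceil\le5r\nu t_p<p$. It suffices to find a nonempty subsequence with cancellable sum in any sequence $S$ over $G(L)$ with $|S|\ge r\sum_pM_p$. We may assume that no term has zero image in every $V_p$, since such a term is cancellable.

For $T\subseteq S$, let $\mathrm{rk}_p(T)$ be the rank of its image in $V_p$, and put $R(T)=\sum_pM_p\,\mathrm{rk}_p(T)$. Choose a minimal nonempty $T\subseteq S$ with $|T|\ge R(T)$. Then $|T|\ge2$, and every nonempty proper $T'\subset T$ has $|T'|<R(T')$. Deleting one term shows that $|T|=R(T)$.

By matroid partition, $T$ splits into sets $T_{p,i}$, for $p\mid L$ and $1\le i\le M_p$, with $T_{p,i}$ independent in $V_p$. Since $|T|=R(T)$, each $T_{p,i}$ is a basis of the span $A_p$ of $T$ in $V_p$.

**Interpolation.** Let $\Sigma_p\subseteq A_p$ be the set of images of subsums of $\bigcup_iT_{p,i}$, including the empty sum. We claim that no nonzero polynomial on $A_p$ of degree at most $M_p$ vanishes on $\Sigma_p$.

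A nonconstant polynomial of degree less than $p$ has a nonzero difference along some vector of any given basis. Take such differences along successive bases $T_{p,i}$ until a nonzero constant remains. This constant is a signed sum of values of the original polynomial on $\Sigma_p$, which proves the claim.

Let $s=\dim A_p\le r$. By the claim, there is a set $\Omega_p\subseteq\Sigma_p$ of size $\binom{M_p+s}{s}$ on which evaluation of polynomials of degree at most $M_p$ is injective.

Fix $b\in A_p$ and put $t=\lfloor t_p\rfloor$. The polynomial $v\mapsto f_p(b+v)$ on $A_p$ is nonzero, because its value at $-b$ is $1$. Its multiples of degree at most $M_p$ form a space of dimension at least $\binom{M_p-t+s}{s}$. It is therefore nonzero at no fewer than that many points of $\Omega_p$. These points make up a proportion at least
$$\prod_{i=1}^s\Big(1-\frac t{M_p+i}\Big)\ge1-\frac{rt_p}{M_p}\ge1-\frac1{4\nu}.$$

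**Random choice.** Independently for each $p$, choose a uniform point of $\Omega_p$, and take a fixed subsequence of $\bigcup_iT_{p,i}$ representing it. Let $T^*$ be the union of these subsequences.

The choices at primes other than $p$ contribute an element $b\in A_p$. So $f_p$ vanishes at the image of $\sigma(T^*)$ with probability at most $1/(4\nu)$. Thus $\sigma(T^*)$ is cancellable with probability at least $3/4$. Some $A_p$ is nonzero, so some $|\Omega_p|\ge2$, and $T^*$ is empty with probability at most $1/2$. Hence some nonempty $T^*$ has cancellable sum. ∎

For $g\in X$, put
$$w(g)=\frac1{\operatorname{ord}(g)}\prod_{p:\ g\text{ essential at }p}s_p,\qquad\text{and let}\qquad m_d=\Big\lceil d\sum_{g\in X\text{ of type }d}w(g)\Big\rceil.$$
If $g$ has type $d$, then $d\,w(g)$ is the product of $p/\operatorname{ord}(g_p)$ over the primes with $0\ne g_p\in N_p$. This is at most $1$. Hence **$X$ has at least $m_d$ terms of type $d$.**

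Define $t(p)=t_p$, $t(p^i)=p$ for $i\ge2$, and $t(d)=\max_{u\parallel d}t(u)$. Then
$$\sum_{i\ge1}\frac{t(p^i)}{p^i}=\beta_p+\frac1{p-1}\le3\beta_p.\tag{5}$$

**Lemma 10.** *With $C=20cr^2$,*
$$m_d\le C^{\omega(d)}\min\big(P^-(d),t(d)\big).$$
*The same bound holds for the number of terms of $X$ that have type $d$ and any one prescribed order.*

*Proof.* Let $\nu=\omega(d)$. Both quantities are at most $c3^\nu P^-(d)$, by Lemma 5. For $m_d$, sum over the possible orders: each prime $p\mid d$ contributes a factor at most $1+\sum_{j\ge1}p^{1-j}\le3$.

If $d$ is not squarefree, or some $p\mid d$ has $p\le5r\nu t_p$, then $P^-(d)\le5r\nu\,t(d)$. Otherwise both quantities are at most $D(d)\le5r^2\nu^2t(d)$, by (Z) and Lemma 9. Both $5cr\nu3^\nu$ and $5r^2\nu^2$ are at most $C^\nu$. ∎

Put
$$B=1+\sum_p\beta_p,\qquad b(y)=\sum_{p>y}\beta_p.$$
Apply Lemma 6(a) to $Q=\{p>y:s_p>\theta\}$ and integrate over $\theta>0$. The left side integrates to $b(y)$. On the right, a term $g$ contributes $s_p/\operatorname{ord}(g)$ for some $p>y$ at which it is essential, or nothing if there is no such $p$. This is at most $w(g)$ for $g\in X$, and at most $1/y$ for $g_0$. Therefore
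$$b(y)\le\frac1y+\sum_{P^+(d)>y}\frac{m_d}d.\tag{6}$$

## 5. The main estimate

**Proposition 11.** *For all $x\ge x_0(r)$,*
$$\sum_{\sqrt x<P^+(d)\le x}\frac{m_d}d\le\frac34\,b_x+\frac B{\sqrt{\log x}},\qquad\text{where } b_x=\sum_{\sqrt x<q\le x}\beta_q.$$

*Proof.* Put
$$\ell=\log x,\qquad n=\lfloor(\log\ell)^2\rfloor,\qquad W=\exp\big((\log\ell)^3\big),\qquad z=x^{1/(\log\ell)^3}.$$
As $x\to\infty$, each of $2^n$, $W$ and $z$ exceeds every fixed power of $\ell$. Also $C^n=W^{o(1)}$ and $z^n=x^{o(1)}$. For fixed $\kappa>0$, Mertens' estimate gives
$$\sum_{p\mid e\,\Rightarrow\,p\le x}\frac{\kappa^{\omega(e)}}e\le\ell^{O(1)},\qquad\sum_{p\mid e\,\Rightarrow\,z<p\le x}\frac{\kappa^{\omega(e)}}e\le\ell^{o(1)}.\tag{7}$$
It also gives, uniformly for $y\ge z$,
$$\sum_{y<p\le yW^4}\frac1p=O\Big(\frac{\log W}{\log z}\Big)\le\ell^{-1+o(1)}.\tag{8}$$

We consider only types $d$ with $\sqrt x<P^+(d)\le x$ and $m_d>0$. They all have $\omega(d)\ge2$. The *mass* of a set of types is $\sum m_d/d$. A quantity is *negligible* if it is at most $B\ell^{-1+o(1)}$.

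By Lemma 10, (5) and (7), the types with $\omega(d)>n$ have mass at most
$$2^{-n}\sum_d\frac{(2C)^{\omega(d)}t(d)}d\le2^{-n}B\,\ell^{O(1)}.$$
This is negligible, so we assume from now on that $\omega(d)\le n$.

**Step 1: a sampling bound.** Let $\lambda\in\{2,5\}$. Let $\mathcal U$ be a finite set of prime powers $p^i$, with $i\ge1$ and $\lambda\le p\le x$, closed under lowering $i$ to any positive value. Call $L$ a *$\mathcal U$-number* if every $u\parallel L$ lies in $\mathcal U$.

Let $\mathcal D$ be a set of types that are $\mathcal U$-numbers and satisfy $m_d\le M$ and $P^+(d)\ge Y$. Suppose that $D(L)\le D_0$ for every $\mathcal U$-number $L$ with $\omega(L)\le2n$. We claim that
$$\operatorname{mass}(\mathcal D)\le\Big(\frac1\lambda+o(1)\Big)b_x+\ell^{O(1)}\frac{MD_0}Y.\tag{9}$$

For each $d\in\mathcal D$, fix $m_d$ terms of $X$ of type $d$. Choose a random $\mathcal U$-number $L$, with independent exponents at different primes, such that $\Pr(u\mid L)=\lambda/u$ for all $u\in\mathcal U$.

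Write the type of a fixed term as $q^ie$, where $q$ is its largest prime and $q\nmid e$. Then $e>1$. Say that the term is *caught* if $e\mid L$, $q\nmid L$ and $\omega(L)\le2n$.

We have $\Pr(e\mid L)\ge\lambda/e$. Given $e\mid L$, the probability that $q\mid L$ is at most $\lambda/\sqrt x$, and the expected number of primes dividing $L$ but not $e$ is $O(\log\ell)=o(n)$. By Markov's inequality, the term is caught with probability at least $(\lambda-o(1))/e$.

Let $\phi_q$ be the sum of $q^{-i}$ over the caught terms with largest prime $q$. Then
$$\mathbb E\sum_q\phi_q\ge(\lambda-o(1))\operatorname{mass}(\mathcal D).$$

Suppose that $\phi_q>\beta_q$. By Lemma 8(a), these caught terms have a nonempty subsequence whose sum has cancellable $q$-component. The rest of that sum lies in $G(L)$. By Lemma 8(c), this happens for at most $D_0$ primes $q$.

For every $q$ we have $\phi_q\le2M\tau(L)/Y$, where $\tau$ counts divisors. Thus
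$$\sum_q\phi_q\le b_x+\frac{2MD_0\,\tau(L)}Y.$$
Since $\mathbb E\,\tau(L)\le\prod_{p\le x}(1+\lambda/(p-1))\le\ell^{O(1)}$, the claim (9) follows.

**Step 2: types with $P^-(d)\le z$.** Here $m_d\le C^{\omega(d)}z$, so the total mass is at most $z\ell^{O(1)}$. This is negligible if $B\ge z^2$. Suppose that $B<z^2$, and let
$$\mathcal U=\{p^i:\ p\le x,\ i\ge1,\ p^i\beta_p\le z^4\}.$$
The reciprocals of the other positive powers of primes $p\le x$ add up to at most $\sum_p2\beta_p/z^4\le2/z^2$. So the types in this step that are not $\mathcal U$-numbers have mass at most $\ell^{O(1)}/z$, which is negligible.

Let $L$ be a $\mathcal U$-number with $\omega(L)\le2n$. Write $L=L_1L_2$, where $L_1$ is the part composed of primes greater than $z^5$. Every $p^i\in\mathcal U$ has $p^{i-1}\le z^4$ and $t_p\le z^4$. Hence $L_1$ is squarefree, Lemma 9 applies to it if $L_1>1$, and $L_2\le z^{18n}$. By Lemma 8(b),
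$$D(L)\le z^{18rn}(20r^2n^2z^4+1)=x^{o(1)}.$$
Apply (9) with $\lambda=2$, $M=C^nz=x^{o(1)}$ and $Y=\sqrt x$. The mass in this step is at most $(\frac12+o(1))b_x$ plus a negligible quantity.

**Step 3: regular types.** The types with $P^-(d)\le B/W$ have mass at most $B\ell^{O(1)}/W$, which is negligible. It remains to consider types whose primes all lie in $(z_1,x]$, where $z_1=\max(z,B/W)$.

Call a positive power $u$ of such a prime $p$ *regular* if
$$u=p,\qquad p>BW^3,\qquad t_p\le BW,$$
and *exceptional* otherwise. If $t_p>BW$, then $1/p<\beta_p/(BW)$. Also $BW^3\le z_1W^4$. So (8) gives
$$\sum_{u\text{ exceptional}}\frac1u\le\frac2z+\frac1W+\sum_{z_1<p\le z_1W^4}\frac1p\le\ell^{-1+o(1)}.\tag{10}$$

Lemma 9 applies to every product of at most $2n$ distinct regular primes. For the types with no exceptional $u\parallel d$, apply (9) with $\mathcal U$ the set of regular primes and
$$\lambda=5,\qquad M=C^nBW,\qquad D_0=20r^2n^2BW,\qquad Y=BW^3.$$
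Their mass is at most $(\frac15+o(1))b_x+BW^{-1+o(1)}$. The last term is negligible.

**Step 4: types with an exceptional factor.** First consider the types $d$ having distinct $u,v\parallel d$ such that $u$ is exceptional and $m_d\le C^{\omega(d)}t(v)$. By (5), (7) and (10), their mass is at most
$$\ell^{o(1)}\Big(\sum_v\frac{t(v)}v\Big)\Big(\sum_{u\text{ exceptional}}\frac1u\Big)\le B\ell^{-1+o(1)}.$$

Let $d$ be any type still remaining, and choose $u\parallel d$ with $t(u)=t(d)$. By Lemma 10, $u$ must be its only exceptional factor, since otherwise $d$ was just counted. So $d=ue$, where $e>1$ is a product of distinct regular primes. Because $d$ was not counted, Lemma 9 gives
$$m_{ue}>C^{\omega(d)}t(e)\ge D(e).\tag{11}$$
The remaining types with $u=p^i$ and $i\ge3$ have mass at most $\ell^{o(1)}\sum_{p>z}\sum_{i\ge3}p^{1-i}$, which is negligible.

Now fix $u\in\{p,p^2\}$. Among the corresponding integers $e$, choose a maximal pairwise coprime family. For each member $e$, (11) gives a nonempty subsequence of the terms of type $ue$ whose sum has cancellable $G(e)$-component. By Lemma 8(c) and (a), the family has at most $D(u)\le u\beta_p$ members.

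Let $\mathcal R$ be the set of primes dividing these members. Then $|\mathcal R|\le nu\beta_p$. By maximality, every $e$ corresponding to $u$ is divisible by some $p'\in\mathcal R$. Lemma 10 gives $m_{ue}\le C^{\omega(ue)}\min(t(u),p')$. By (7), the mass belonging to $u$ is therefore at most
$$\ell^{o(1)}\,\frac{t(u)}u\sum_{p'\in\mathcal R}\frac1{\max(t(u),p')}.$$
All primes of $\mathcal R$ exceed $z$. We split the last sum into three ranges.

* The primes $p'\le t(u)$ contribute $O(1/\log z)\le\ell^{-1+o(1)}$, by Chebyshev's bound.
* The primes $t(u)<p'\le t(u)W$ contribute at most $\ell^{-1+o(1)}$, by (8).
* The larger primes contribute at most $nu\beta_p/(t(u)W)$.

So the mass belonging to $u$ is at most $\ell^{-1+o(1)}t(u)/u+\ell^{o(1)}n\beta_p/W$. By (5), the sum over all $p$ and $u\in\{p,p^2\}$ is negligible.

Altogether the mass is at most $(\frac12+\frac15+o(1))b_x+B\ell^{-1+o(1)}$. This proves the proposition. ∎

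## 6. Proof of Proposition 7

**Uniform bounds for the deficiencies.** For large $y$, sum Proposition 11 over $x=y^2,y^4,y^8,\dots$ and use (6). Since $\sum_{j\ge1}2^{-j/2}<5/2$,
$$b(y)\le\frac1y+\frac34\,b(y)+\frac{5B}{2\sqrt{\log y}}.$$
Thus $b(y)\le11B/\sqrt{\log y}$ for large $y$. Fix $y_0=y_0(r)$ for which this gives $b(y_0)\le B/2$. Then $B\le1+ry_0+B/2$. Consequently
$$B=O(1),\qquad b(y)=O\big(1/\sqrt{\log y}\big).\tag{12}$$

**Terms of large order.** For $j\ge1$, put
$$\rho(p^j)=C\,t\big(\max(p,p^j/s_p)\big)\,p^{-j},$$
and extend $\rho$ multiplicatively. All values of $t$ are at least $1$. So Lemma 10 shows that the terms of $X$ of order $e$ have total cross number at most $\rho(e)$. From the definitions and (5),
$$\rho(p^j)\le Crp^{1-j},\qquad\sum_{j\ge1}\rho(p^j)\le4C\beta_p,\qquad\sum_{j>a_p}\rho(p^j)\le3C\delta_p.\tag{13}$$
In particular $\sum_e\rho(e)\le\exp(4CB)=O(1)$.

Let $\varepsilon(N)$ be the sum of $\rho(u)$ over the prime powers $u>N$. Separating the primes at $N^{1/3}$ gives
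$$\varepsilon(N)\le4C\,b(N^{1/3})+2CrN^{-1/3}.$$
By (12), this tends to $0$ as $N\to\infty$, uniformly in $G$.

**A replacement at one prime.** Let $q$ be active. Write $G=H\oplus G_q$, with projection $\pi$ onto $H$. Let $Z$ consist of the mixed terms with $g_q\ne0$, and put $E=E_{\{q\}}\subseteq Z$. Every $g\in E$ has $1/\operatorname{ord}(g_q)\le\delta_q$.

Let $E'$ consist of the terms $g\in E$ for which $\operatorname{ord}(\pi(g))$ divides $N!$. For $g\in E\setminus E'$, some prime power greater than $N$ exactly divides $\operatorname{ord}(\pi(g))$. By (13),
$$\mathsf k(E\setminus E')\le O(\varepsilon(N))\,\delta_q+\delta_q/N,$$
where the last term accounts for $g_0$. Fix an integer $N=N(r)$ for which the right side is at most $\delta_q/2$.

Lemma 6(a) gives $\mathsf k(E)>\delta_q$, so $\mathsf k(E')>\delta_q/2$. Every mixed term has $\operatorname{ord}(\pi(g))\ge2$. Hence the $q$-components of the terms of $E'$ have cross number greater than $\delta_q$. If $E'=Z$, then $E'=E$, so this cross number exceeds $2\delta_q$, and it still exceeds $\delta_q$ after one term is deleted.

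In either case, (C) gives a nonempty $T\subseteq E'$ with $T\ne Z$ such that $\sigma(T)_q$ is cancellable. The element $h=\pi(\sigma(T))$ has order dividing $N!$.

Let $U_H$ consist of the terms of $U$ lying in $H$. The sequence obtained by appending $h$ to $U_H$ is zero-sum free. Indeed, a nonempty zero-sum subsequence of it would yield one of $U$ omitting $Z\setminus T$. Thus $\mathsf k(U_H)+1/N!\le\mathsf k(H)$. On the other hand,
$$\mathsf k(H)+\mathsf k(G_q)<\mathsf k(U)\le\mathsf k(U_H)+\mathsf k(G_q)+\mathsf k(Z).$$
Hence $\mathsf k(Z)>1/N!$.

But (12), (13) and $\beta_q\le b(q-1)$ give
$$\mathsf k(Z)\le O(\beta_q)+\frac1q=O\big(1/\sqrt{\log q}\big).$$
Since $N$ depends only on $r$, this bounds $q$ in terms of $r$. Proposition 7, and with it Theorem 1, is proved. ∎

## 7. Proof of Theorem 3

We combine Lemma 4 with the classical method of covering a character group by cosets (see [4]).

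Let $\mathcal M$ be a finite multiset of divisors of $\exp G$, and write $d_q$ for the $q$-part of $d$. Call $\mathcal M$ *covering* if each member $d$ can be assigned a residue class modulo $\gcd(d,n)$ with the following property. For every integer $z$, the members whose class contains $z$ either include one prime to $q$, or satisfy $\sum1/d_q>\mathsf k^*(P)$.

**Covering multisets force zero sums.** Suppose that the orders of the terms of $S$ form a covering multiset. Let $\mathbb F$ be a field of characteristic $q$ with a primitive $n$th root of unity $\zeta$. For a term $g=(h,v)\in\mathbb Z/n\oplus P$, choose $z_g$ in its assigned class and put $c_g=\zeta^{-z_gh}$. Let
$$\Phi=\prod_{g\in S}(1-c_g[g])\in\mathbb F[G].$$
The maps $[(h,v)]\mapsto\zeta^{zh}[v]$, for $z$ modulo $n$, identify $\mathbb F[G]$ with $\mathbb F[P]^n$. Under the $z$th map, each term whose class contains $z$ contributes the factor $1-[v]$. Either one of these factors is zero, or their product is zero by Lemma 4. So $\Phi=0$. If $S$ were zero-sum free, the coefficient of $[0]$ in $\Phi$ would be $1$.

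**Large multisets are covering.** It remains to show that $\mathcal M$ is covering whenever $\sum_{d\in\mathcal M}1/d>\mathsf k^*(G)$. We use induction on $\omega(n)$. The case $n=1$ is immediate. Otherwise put $m=\exp(G)/p^\alpha$, so that $I(m)\le2$. The group $G'=C_{n/p^\alpha}\oplus P$ again satisfies the hypothesis of the theorem.

For $e\mid m$, let $\mathcal M_e$ consist of the members $p^je$ with $j\ge1$. Give such a member *length* $p^{-j}$, and let $x_e$ be the total length of $\mathcal M_e$.

Reversing base-$p$ digits identifies the residue classes modulo $p^j$ with the intervals $[ip^{-j},(i+1)p^{-j})$ in $[0,1)$, compatibly for all $j\le\alpha$. Suppose that members are laid side by side from either end of $[0,1)$, in order of nonincreasing length. Then each occupies an interval of this form, until $[0,1)$ is filled.

If $x_1\ge1$, then $\mathcal M_1$ is already covering. Otherwise lay $\mathcal M_1$ on $[0,x_1)$, and put $\delta=1-p^{-\alpha}-x_1\ge0$.

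Let $e>1$. If the unused members of $\mathcal M_e$ have total length greater than $\delta$, then that length is at least $1-x_1$. In that case lay the longest ones from the right until they cover $[x_1,1)$, and call the members used a *block*. Repeat this for as long as possible. Each block has length at most $1$, so we obtain at least $x_e-\delta$ blocks.

Let $\mathcal M'$ consist of the members of $\mathcal M$ prime to $p$, together with one copy of $e$ for each block from $\mathcal M_e$. Then
$$\sum_{d\in\mathcal M'}\frac1d\ \ge\ \sum_{d\in\mathcal M}\frac1d-x_1-\delta\,(I(m)-1)\ \ge\ \sum_{d\in\mathcal M}\frac1d-(1-p^{-\alpha})\ >\ \mathsf k^*(G').$$
By induction, $\mathcal M'$ is covering.

Members of $\mathcal M$ prime to $p$ keep their classes from $\mathcal M'$, and members of $\mathcal M_1$ receive the classes given by their intervals. Each member of a block receives the class determined, by the Chinese remainder theorem, from its interval and the class of its block. Unused members receive arbitrary classes.

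If an integer $z$ corresponds to a point of $[0,x_1)$, it lies in the class of a member of $\mathcal M_1$, and that member is prime to $q$. Otherwise, every block whose class contains $z$ has a member, with the same $q$-part, whose class contains $z$. Hence $\mathcal M$ is covering. ∎
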